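# Lower Bounds on the Mass of the Diquark-Triquark $KN$ Pentaquark

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat the Karliner–Lipkin diquark-triquark model of the $\Theta^+$ as a five-body problem and bound its mass from below. The bound covers every potential whose force lies between the string tension and the Cornell force. It allows any radial wave function and any mixture of sextet and antitriplet color in the triquark. With standard parameters $M\ge1775$ MeV, against the original estimate of 1592 MeV. For the color-magnetic ground state of the triquark $M\ge1905$ MeV, which is within 70 MeV of the best possible bound. The anticharmed and antibottom states lie above their thresholds.

## I. INTRODUCTION

### A. Weighing the pentaquark: need bounds as well as estimates

Karliner and Lipkin [1] described the reported $\Theta^+(1540)$ as a $ud$ diquark and a $ud\bar s$ triquark in a relative $P$-wave. They reached 1592 MeV by adding to the $KN$ threshold a color-magnetic shift and an orbital energy borrowed from the $D_s$. The sizes and wave functions of the clusters were left open. The $\Theta^+$ has not been confirmed [2], and one may ask whether the model can produce so light a state at all.

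Later work suggests that it cannot. Jennings and Maltman [3] and Høgaasen and Sorba [4] reexamined the color-magnetic energy. The triquark must mix two color states, and Ref. [4] finds 1520 MeV before any orbital cost. A more realistic orbital energy raises the estimate to about 1800 MeV [5]. Nussinov [6] and Lichtenberg [7] obtained mass inequalities by treating diquarks as elementary constituents. Hiyama et al. [8] solved the five-body scattering problem numerically for one quark model and found the first $1/2^+$ resonance near 2 GeV. None of these results excludes a lighter diquark-triquark state for another potential.

That requires a lower bound. The standard tool is the Hall–Post method [9,10], which shares the kinetic energy among two-body subsystems. It faces two obstacles here. It bounds the ground state and misses the cost of the $P$-wave; the review [10] lists excited states as needing further study. It also needs attractive pairs, whereas the sextet triquark produces three repulsive ones. We remove both obstacles for cluster states.

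### B. Summary of the two-body input

Write the spin-independent quark-antiquark potential as $V(r)=\kappa r+U(r)$. We assume only that

$$\kappa\le V'(r)\le\kappa+\frac{\alpha}{r^2}. \tag{1.1}$$

The first inequality holds for any concave potential with asymptotic slope $\kappa$, and the static potential of a gauge theory is concave [11]. The second limits the short-range force. Thus $U$ is nondecreasing and $U(\infty)\le U(r)+\alpha/r$.

Let $m$ be the light quark mass and $m/\zeta$ the mass of the antiquark $\bar Q$. Let $e(a,\tau)$ be the ground energy of $a\,p^2/2m+\tau\kappa r+U(r)$. Separate the value for $U=0$, which is given by the first Airy zero:

$$e(a,\tau)=\varepsilon\,\tau^{2/3}(a/2)^{1/3}+\delta(a,\tau),\qquad \varepsilon=2.33811\,(\kappa^2/m)^{1/3}. \tag{1.2}$$

The spin-averaged meson masses are

$$\bar M_q=2E_q+e(2,1),\qquad \bar M_Q=E_q+E_Q+e(1+\zeta,1). \tag{1.3}$$

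The rest energies $E_q,E_Q$ absorb additive constants and are fixed by these two masses.

The unknown part $\delta$ is monotonic:

$$\delta(a,\tau)\ge\delta(a_0,1)\qquad\text{for } a\ge a_0,\ 0<\tau\le1. \tag{1.4}$$

For the dependence on $a$, put $\tau=1$ and $r=tx$ with $t=(a/a_0)^{1/3}\ge1$. The Hamiltonian becomes $t\,(a_0p^2/2m+\kappa x)+U(tx)$. Since $U(tx)\ge U(x)$, we get $e(a,1)\ge e(a_0,1)+(t-1)\varepsilon(a_0/2)^{1/3}$, as required.

For the dependence on $\tau$, let $f$ and $f_0$ be the reduced radial ground states with and without $U$. Their Wronskian $f'f_0-ff_0'$ vanishes at $0$ and $\infty$ and has derivative $(2m/a)(U-\delta)ff_0$. This derivative can change sign only from negative to positive, so the Wronskian is nonpositive and $f/f_0$ is nonincreasing. Hence $\partial\delta/\partial\tau=\kappa(\langle r\rangle_f-\langle r\rangle_{f_0})\le0$.

Now let $n(\vec r)$ be any probability density, and define $I=\int|\nabla\sqrt n|^2$. Using $\sqrt n$ as a trial function in (1.2) and applying (1.4) gives

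$$G\langle U+\tau\kappa r\rangle+\frac{bI}{2m}\ \ge\ G\,\delta(a_0,1)+\varepsilon\,(G\tau)^{2/3}(b/2)^{1/3},\qquad b\ge Ga_0>0. \tag{1.5}$$

We take $a_0=2$ for a quark pair and $a_0=1+\zeta$ for a quark-antiquark pair.

For numerical values we use $m=360$ MeV and $\zeta=2/3$ as in [1], together with

$$\kappa=0.18\ \text{GeV}^2,\quad \alpha=\tfrac12,\quad \bar M_q=616\ \text{MeV},\quad \bar M_s=794\ \text{MeV}. \tag{1.6}$$

Then $\varepsilon=1047.8$ MeV. As a test, the Hall–Post decomposition of a light baryon [10] has three pairs with $G=1/2$ and $b=4/3$. Equation (1.5) then bounds the $N$–$\Delta$ average mass from below by $\frac32\bar M_q+\frac32\varepsilon[(4/3)^{1/3}-1]=1082$ MeV. The observed value is 1086 MeV.

## II. THE FIVE-BODY DYNAMICS OF THE DIQUARK-TRIQUARK STATE

### A. The model

Quarks 1, 2 and the antiquark 5 form the triquark. Quarks 3, 4 form the diquark. The Hamiltonian is

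$$H=4E_q+E_Q+T-\frac3{16}\sum_{i<j}\lambda_i\!\cdot\!\lambda_j\,V(r_{ij})-\sum_{i<j}C_{ij}\,\lambda_i\!\cdot\!\lambda_j\,\sigma_i\!\cdot\!\sigma_j . \tag{2.1}$$

As in [1], $C_{ij}=C$ for two quarks and $C_{i5}=\zeta C$, with $16C=M_\Delta-M_N=293$ MeV.

Let $\vec\rho=\vec r_{12}$ and $\vec\eta=\vec r_{34}$. Let $\vec y$ point from the antiquark to the midpoint of 1 and 2, and let $\vec R$ join the centers of mass of the clusters. With $u=1/(1+2\zeta)$,

$$\vec r_{15}=\vec y+\tfrac12\vec\rho,\qquad \vec r_{13}=\vec R+u\vec y+\tfrac12\vec\rho-\tfrac12\vec\eta,\qquad \vec r_{53}=\vec R-(1-u)\vec y-\tfrac12\vec\eta . \tag{2.2}$$

The kinetic energy is $T=\sum_\nu A_\nu p_\nu^2/2m$, where

$$A_\rho=A_\eta=2,\qquad A_y=\tfrac12+\zeta,\qquad A_R=1-\tfrac u2 .$$

The diquark has color $\bar{\mathbf 3}$ and spin 0. The triquark has color $\mathbf 3$ and spin $1/2$. Its isoscalar $ud$ pair is either an antitriplet with spin 0, giving the state $\chi_0$, or a sextet with spin 1, giving $\chi_1$. The general state of two such $S$-wave clusters in a relative $P$-wave is

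$$\Psi=Y_1(\hat R)\,\big[F_0(R,y,\rho,\eta)\,\chi_0+F_1(R,y,\rho,\eta)\,\chi_1\big], \tag{2.3}$$

where $F_0,F_1$ are arbitrary functions of the four lengths. Reference [1] has $F_0=0$. As in [1,4], there is no antisymmetrization between clusters. By the mass $M$ we mean $\langle H\rangle$.

The diquark has no spin, so the color-magnetic force between clusters has no matrix elements among these states. In the basis $\chi_0,\chi_1$ the remainder is [4]

$$H_{CM}=-C\begin{pmatrix}16&4\sqrt6\,\zeta\\ 4\sqrt6\,\zeta&(28+40\zeta)/3\end{pmatrix}. \tag{2.4}$$

The value used in [1] corresponds to 52 in place of 40. Its lower right entry is therefore too attractive.

The potential $V$ does not connect $\chi_0$ with $\chi_1$, because their spins differ. Consider a fixed color-spin state with sextet probability $w$. The color Casimir of the pair 12 has mean $\frac43+2w$. The groups 34, 125 and 1234 all have Casimir $\frac43$. These values fix all pair couplings, and the potential energy is

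$$W_w=\tfrac12V_{34}+\frac{2-3w}{4}\,(V_{12}+V_{35})+\frac{2+3w}{4}\,(V_{15}+V_{13}). \tag{2.5}$$

Here $V_{ij}=\langle V(r_{ij})\rangle$, and pairs related by $1\leftrightarrow2$ or $3\leftrightarrow4$ have been combined.

### B. The cost of the $P$-wave

Consider one normalized spatial function $Y_1F$. Replacing $F$ by $|F|$ cannot raise the kinetic energy, so take $F\ge0$. The internal vectors are isotropic, so the distribution of each distance $r_{ij}$ is the same for every direction of $\vec R$. We may therefore compute all such averages with the isotropic density $F^2$, normalized to one. The kinetic terms $K_\nu=\langle p_\nu^2\rangle$ are

$$K_\nu=\int|\nabla_\nu F|^2\quad(\nu\ne R),\qquad K_R=\int\Big[(\partial_RF)^2+\frac{2F^2}{R^2}\Big].$$

Let $\vec r=\sum_\nu t_\nu\vec x_\nu$ be $\vec\rho$, $\vec\eta$, $\vec y$ or one of the vectors (2.2), so that $t_R$ is 0 or 1. Let $n$ be its density. Choose $c_\nu\ge0$, with $c_\nu=0$ whenever $t_\nu=0$, and put $s=\sum_{\nu\ne R}|t_\nu|\sqrt{c_\nu}$. We claim that if $s>0$ and $s^2\ge\frac29c_R$, then

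$$b\,I\le\sum_\nu c_\nu K_\nu,\qquad \sqrt b=\tfrac53\sqrt{c_R}+\sqrt{s^2-\tfrac29c_R}. \tag{2.6}$$

Without the centrifugal term one has $\sqrt b=\sqrt{c_R}+s$, an inequality of Stam's type [12]. The factor $5/3$ carries the cost of the $P$-wave.

To prove (2.6), take three vector fields $X_k$ on configuration space with $X_k\cdot\nabla r_l=\delta_{kl}$. Define $D_kF=X_k\cdot\nabla F+\frac12(\operatorname{div}X_k)F$. For a smooth, compactly supported $\vec\phi(\vec r)$, integration by parts gives

$$\int n\operatorname{div}\vec\phi=-2\int F\,\vec\phi\cdot\vec DF .$$

Applying the Cauchy–Schwarz inequality and taking the supremum over $\vec\phi$ with $\int n\phi^2=1$, we find $I\le\int|\vec DF|^2$.

Choose $X_k$ to displace $\vec R$ by $B\hat e_k$ and each internal $\vec x_\nu$ with $c_\nu>0$ by $(\theta_\nu/t_\nu)(1-B)\hat e_k$, where

$$B=\beta\,(2-\hat R\hat R^{T}),\qquad \theta_\nu=|t_\nu|\sqrt{c_\nu}/s .$$

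Since $\sum\theta_\nu=1$, this displaces $\vec r$ by $\hat e_k$. The divergence is $-2\beta\hat R_k/R$, so

$$\vec DF=\beta\hat R\Big(\partial_RF-\frac FR\Big)+\sum_{\nu\neq R}\frac{\theta_\nu}{t_\nu}(1-B)\nabla_\nu F .$$

In $\int|\vec DF|^2$ every cross term is odd in some internal vector and drops out. One radial integration by parts gives $\int(\partial_RF-F/R)^2=K_R$. The angular average of $(1-B)^2$ is

$$\tfrac13\big[(1-\beta)^2+2(1-2\beta)^2\big]=\big(1-\tfrac53\beta\big)^2+\tfrac29\beta^2 .$$

Therefore

$$I\le\beta^2K_R+\Big[\big(1-\tfrac53\beta\big)^2+\tfrac29\beta^2\Big]\frac1{s^2}\sum_{\nu\ne R}c_\nu K_\nu .$$

With $\beta=\sqrt{c_R/b}$ the bracket equals $s^2/b$, which proves (2.6).

### C. The repulsive pairs

For $w\le2/3$ all coefficients in (2.5) are nonnegative. For the pure sextet,

$$W_1=\tfrac12V_{34}+\tfrac54(V_{15}+V_{13})-\tfrac14(V_{12}+V_{35}).$$

Three observations remove the negative terms.

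First, Eq. (1.1) gives $U(r_{12})\le U(r_{15})+\alpha/r_{15}$ and $U(r_{35})\le U(r_{13})+\alpha/r_{13}$.

Second, for vectors of lengths $x\ge x'$ with isotropic relative direction, the mean length of the sum is

$$x+\frac{x'^2}{3x}=\frac23(x+x')+\frac{(x-x')^2}{3x}\ge\frac23(x+x').$$

Applied to $\vec y$ and $\vec\rho/2$, this gives $\frac34\langle r_{15}\rangle-\frac14\langle r_{12}\rangle\ge\frac12\langle y\rangle$.

Third, the function $\varphi(t)=\langle|\vec R+t\vec y-\vec\eta/2|\rangle$ is even and convex, with slope at most $\langle y\rangle$. Convexity of the norm and the symmetry $\vec\rho\to-\vec\rho$ give $\langle r_{13}\rangle\ge\varphi(u)$. Since $\langle r_{35}\rangle=\varphi(1-u)$,

$$\langle r_{35}\rangle\le\langle r_{13}\rangle+\max(0,1-2u)\,\langle y\rangle .$$

Together these yield

$$W_1\ge\tfrac12V_{34}+V_{13}+\big\langle U(r_{15})+\tfrac12\kappa r_{15}\big\rangle+\gamma\kappa\langle y\rangle-\frac\alpha4\Big\langle\frac1{r_{15}}+\frac1{r_{13}}\Big\rangle, \tag{2.7}$$

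where $\gamma=\frac12-\frac14\max(0,1-2u)$. For the strange antiquark $\gamma=13/28$. The last two terms are controlled by the ground energies of the linear and Coulomb problems:

$$\gamma\kappa\langle y\rangle+\frac{b_yI}{2m}\ge\varepsilon\gamma^{2/3}(b_y/2)^{1/3},\qquad \frac{d\,I}{2m}-\frac\alpha4\Big\langle\frac1r\Big\rangle\ge-\frac{m\alpha^2}{32\,d}. \tag{2.8}$$

### D. The mass bound

We divide each $A_\nu$ among the terms of the potential as in Table I. A term with share $f_\nu$ receives $c_\nu=f_\nu A_\nu$, and (2.6) gives its coefficient $b$. The shares of each coordinate add to one, so $\sum bI/2m\le\langle T\rangle$.

**TABLE I. Shares of the kinetic energy, written as term: share.**

| $w$ | $\rho$ | $\eta$ | $y$ | $R$ |
|---|---|---|---|---|
| 0 | 12: 0.64; 15: 0.20; 13: 0.16 | 34: 0.66; 35: 0.18; 13: 0.16 | 15: 0.70; 35: 0.20; 13: 0.10 | 35: 0.5; 13: 0.5 |
| 2/3 | 15: 0.5; 13: 0.5 | 34: 0.7; 13: 0.3 | 15: 0.9; 13: 0.1 | 13: 1 |
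| 1 | 15: 0.5; 13: 0.5 | 34: 0.7; 13: 0.3 | 15: 0.61; 13: 0.10; $y$: 0.29 | 13: 1 |

For $\zeta=2/3$ the coefficients, rounded down, are

$$\begin{aligned}
w=0:&\quad b_{12}=1.28,\ \ b_{34}=1.32,\ \ b_{15}=1.488,\ \ b_{35}=2.368,\ \ b_{13}=2.864;\\
w=\tfrac23:&\quad b_{34}=1.4,\ \ b_{15}=2.324,\ \ b_{13}=5.869;\\
w=1:&\quad b_{34}=1.4,\ \ b_{15}=1.805,\ \ b_{13}=5.869,\ \ b_y=0.338 .
\end{aligned}$$

For $w=1$ we reserve $d_{15}=b_{15}-1-\zeta$ and $d_{13}=0.18$ for the Coulomb terms in (2.8). Every term then satisfies $s^2\ge\frac29c_R$ and the condition $b\ge Ga_0$ of (1.5).

Apply (1.5) to each pair. In all three cases the unknown quantities add up to $\frac32\delta(2,1)+\delta(1+\zeta,1)$, and (1.3) replaces this sum by meson masses. Put

$$M_0=\tfrac32\bar M_q+\bar M_Q,\qquad S_0=\tfrac32+\Big(\frac{1+\zeta}2\Big)^{1/3}.$$

The spin-independent energy $4E_q+E_Q+\langle T\rangle+W_w$ is then at least $\mathcal E_w$, where

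$$\mathcal E_0=M_0+g_0\varepsilon,\qquad \mathcal E_{2/3}=M_0+g_{2/3}\,\varepsilon,\qquad \mathcal E_1=M_0+g_1\varepsilon-k\,m\alpha^2, \tag{2.9}$$

and

$$\begin{aligned}
g_0&=\tfrac12\big(b_{12}^{1/3}+b_{34}^{1/3}+b_{15}^{1/3}+b_{35}^{1/3}+b_{13}^{1/3}\big)-S_0,\\
g_{2/3}&=\tfrac12b_{34}^{1/3}+(b_{15}/2)^{1/3}+(b_{13}/2)^{1/3}-S_0,\\
g_1&=\tfrac12b_{34}^{1/3}+\tfrac12(1+\zeta)^{1/3}+\Big(\frac{b_{13}-d_{13}}2\Big)^{1/3}+\gamma^{2/3}(b_y/2)^{1/3}-S_0,\\
k&=\tfrac1{32}\big(d_{15}^{-1}+d_{13}^{-1}\big).
\end{aligned}$$

For $\zeta=2/3$ this gives $g_0\ge0.597$, $g_{2/3}\ge0.601$, $g_1\ge0.459$ and $k\le0.40$.

In (2.3) the overlap of $F_0$ and $F_1$ is at most the product of their norms. Hence **every state (2.3), for every potential (1.1), satisfies**

$$M\ \ge\ \text{lowest eigenvalue of}\ \begin{pmatrix}\mathcal E_0-16C&-4\sqrt6\,\zeta C\\ -4\sqrt6\,\zeta C&\mathcal E_1-(28+40\zeta)C/3\end{pmatrix}. \tag{2.10}$$

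With (1.6), $M_0=1718$ MeV. The diagonal entries are 2050 and 1829 MeV, and the off-diagonal entry is $-120$ MeV. The pure sextet state of [1] therefore weighs at least 1825 MeV, and for any mixture

$$M\ge1775\ \text{MeV}. \tag{2.11}$$

### E. The color-magnetic ground state

Reference [4] uses the lowest eigenvector of (2.4), multiplied by a single spatial function. Its sextet probability is

$$w=\frac12+\frac{z}{2\sqrt{z^2+96\zeta^2}},\qquad z=\frac{20\zeta-10}{3}.$$

Thus $w\le2/3$ whenever $z\le\sqrt{12}\,\zeta$, which includes all $\zeta\le1$. The color-magnetic mixing itself removes the repulsive pairs.

Equation (2.5) is linear in $w$, so the spin-independent energy is at least $(1-\frac32w)\mathcal E_0+\frac32w\,\mathcal E_{2/3}$. For $\zeta=2/3$ we have $w=0.584$ and the eigenvalue is $-23.74\,C$. This gives

$$M\ge1905\ \text{MeV}, \tag{2.12}$$

whatever the value of $\alpha$.

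This bound is nearly optimal. Take $U=0$ and $F=R\exp(-\sum_\nu x_\nu^2/2\ell_\nu^2)$. Then $K_\nu=3/(2\ell_\nu^2)$ for the internal coordinates, $K_R=5/(2\ell_R^2)$, and

$$\langle r\rangle=\frac2{\sqrt\pi}\Big(\Lambda+\frac{t_R^2\ell_R^2}{3\Lambda}\Big),\qquad \Lambda^2=\sum_\nu t_\nu^2\ell_\nu^2 .$$

Choose $\ell_\rho:\ell_\eta:\ell_y:\ell_R=1.25:1.13:0.86:0.87$ and optimize the overall scale. The result is $\langle T\rangle+W_w\le3.101\,\varepsilon$, or $M\le1975$ MeV. No bound valid for all potentials (1.1) can exceed (2.12) by more than 70 MeV.

For this color-spin state we can also let the clusters polarize each other. Allow any spatial wave function that is even in $\vec\rho$ and in $\vec\eta$, as the Pauli principle within the clusters requires, and take $F$ to be its modulus. In the first two rows of Table I, give the whole share of $y$ to the pair 15. Repeat the proof of (2.6) with the constant $B=\beta=\sqrt{c_R/b}$. No field now moves both $\vec y$ and $\vec R$, so the cross terms still vanish, and $\sqrt b=\sqrt{c_R}+s$. The conditions $b\ge Ga_0$ still hold, with $g_0\ge0.312$ and $g_{2/3}\ge0.358$. Hence

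$$M\ge1650\ \text{MeV} \tag{2.13}$$

for any orbital angular momentum and either parity.

## III. DEPENDENCE ON THE ANTIQUARK FLAVOR AND THE PARAMETERS

The shares of Table I also serve for heavy antiquarks. We take the masses 1710 and 5050 MeV from [1], with $\bar M_c=1973$ MeV and $\bar M_b=5313$ MeV. The coefficients $b_{12}$ and $b_{34}$ are unchanged, and $\gamma=1/2$. The others are listed in Table II. They again satisfy the conditions of (1.5) and (2.6).

**TABLE II. The bound (2.10) for heavy antiquarks. Masses are in MeV.**

| | $\bar c$ | $\bar b$ |
|---|---|---|
| $b_{15},\,b_{35},\,b_{13}$ for $w=0$ | 1.043, 1.590, 2.731 | 0.899, 1.248, 2.615 |
| $b_{15},\,b_{13},\,b_y$ for $w=1$ | 1.341, 5.510, 0.206 | 1.188, 5.234, 0.165 |
| $g_0,\,g_1,\,k$ | 0.535, 0.428, 0.42 | 0.489, 0.395, 0.45 |
| Lower bound on $M$ | 3070 | 6415 |
| Estimate of Ref. [13] | $2985\pm50$ | $6398\pm50$ |
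| $\bar DN$ or $BN$ threshold | 2806 | 6218 |

Neither heavy state can be stable against strong decay.

The parameters enter (2.10) explicitly. At fixed $\zeta$ and $C$, the bound rises if $\kappa$ increases or if $m$ or $\alpha$ decreases. Lowering $\kappa$ to 0.16 GeV$^2$ changes (2.11) to 1735 MeV. So does taking $C=20$ MeV, as in [4]. To bring the bound down to 1592 MeV one needs $C>26$ MeV, over 40% more than the $\Delta$–$N$ splitting gives.

With this normalization of $C$, the additive hyperfine formula places $KN$ at 1538 MeV, which is 103 MeV too high. Reference [1] in effect subtracts this amount by starting from the physical threshold. The same subtraction would turn (2.11), (2.12) and (2.13) into 1670, 1800 and 1545 MeV. The two $P$-wave bounds would still exceed the original estimate, while the unrestricted bound would not.

## SUMMARY AND CONCLUSIONS

We have replaced the mass estimate of the diquark-triquark model by the inequality (2.10). It includes the finite size of the clusters, their color-electric energy, flavor symmetry breaking and color mixing. It needs neither the radial wave function nor the detailed shape of the potential. The two new ingredients are the $P$-wave inequality (2.6) and the removal of the repulsive pairs in (2.7).

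With standard parameters, the $P$-wave diquark-triquark state weighs at least 1775 MeV. The version with the lowest color-magnetic energy weighs at least 1905 MeV. The agreement of the original estimate with 1540 MeV therefore does not survive a five-body treatment, for any potential in the class (1.1).

These results concern the cluster model (2.1), which is nonrelativistic and has constant hyperfine couplings. They do not include antisymmetrization between clusters or coupling to the $KN$ continuum, and they do not exclude a $\Theta^+$ of different structure.

## REFERENCES

[1] M. Karliner and H. J. Lipkin, Phys. Lett. B **575**, 249 (2003), hep-ph/0402260.

[2] T. Mart, J. A. Djaja and D. S. Carman, arXiv:2602.16230, Sec. 6.3.

[3] B. K. Jennings and K. Maltman, Phys. Rev. D **69**, 094020 (2004).

[4] H. Høgaasen and P. Sorba, hep-ph/0406078, in particular Eq. (7).

[5] S.-L. Zhu, hep-ph/0410002.

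[6] S. Nussinov, hep-ph/0403028.

[7] D. B. Lichtenberg, hep-ph/0406198.

[8] E. Hiyama, M. Kamimura, A. Hosaka, H. Toki and M. Yahiro, Phys. Lett. B **633**, 237 (2006).

[9] R. L. Hall and H. R. Post, Proc. Phys. Soc. **90**, 381 (1967).

[10] J.-M. Richard, A. Valcarce and J. Vijande, arXiv:1910.08295. Section 4 reviews the optimized sharing of kinetic energy that we adapt.

[11] C. Bachas, Phys. Rev. D **33**, 2723 (1986).

[12] A. J. Stam, Information and Control **2**, 101 (1959).

[13] M. Karliner and H. J. Lipkin, hep-ph/0307343.
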